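\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}
\title{Central Limit Theorems for Classical Likelihood Ratio Tests under All Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Jiang and Yang (2013) proved that six classical likelihood ratio statistics for $p$-variate normal populations are asymptotically normal under the null hypothesis when $p$ is proportional to the sample sizes. We give a normal approximation for all six that holds at every value of the parameters, for all sample sizes larger than $p$, and for any number of populations or blocks. For $k$ populations with smallest sample size $n$, the Wasserstein error is at most an absolute constant times
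$$\frac1{p\sqrt k}+\frac1{\sqrt n}+\frac1{(n-p)\log^{3/2}p}.$$
A similar bound holds for the test of independence of blocks. For the test of complete independence we show that our bound is the exact order of the worst-case error for all $n>p$.
\end{abstract}

\noindent\textbf{Keywords:} Likelihood ratio test, alternative hypothesis, central limit theorem, high-dimensional data, Wishart matrix, Stein's method.

\noindent\textbf{AMS Subject Classification:} Primary 62H15; secondary 62H10, 60F05.

\section{Introduction}

Likelihood ratio tests (LRTs) for normal means and covariance matrices are traditionally calibrated by a chi-square limit, which fails when the dimension $p$ is comparable to the sample size $n$. For six such tests, Jiang and Yang (2013) replaced it by a central limit theorem (CLT), valid under the null hypothesis when $p/n\to y\in(0,1]$. The first open problem in their paper asks what happens under alternatives.

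The null case is now well understood. Jiang and Qi (2015) removed the proportionality assumption. Qi, Wang and Zhang (2019), Dette and D\"ornemann (2020) and Guo and Qi (2021) allowed many blocks or populations. For complete independence, Heiny, Johnston and Prochno (2022) gave a Berry--Esseen bound, and Zhao (2026b) found the exact asymptotics of the Kolmogorov distance.

Less is known under alternatives. Chen and Jiang (2018) treated the tests of specified values for a class of alternatives. Han, Jiang and Shen (2023) found the powers of the identity and sphericity tests for arbitrary covariance matrices when $\limsup p/n<1$. For complete independence, Jiang (2019) and Parolya, Heiny and Kurowicka (2024) proved CLTs under bounds on the population spectrum. Zhao (2026a) removed these bounds, and Zhao (2026b) added a uniform Kolmogorov bound that is not claimed to be sharp. For two populations or two blocks, the theory of Fisher matrices gives non-null limits in the proportional regime under spectral conditions; see Zheng, Bai and Yao (2017) and Bodnar, Dette and Parolya (2019). We know of no CLT under arbitrary alternatives for the independence of blocks or for the two tests that compare several populations.

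In this paper we prove such a CLT for all six tests, with an error bound that does not depend on the parameters.
\begin{itemize}
\item Section \ref{s21} treats sphericity and specified values of the mean and covariance matrix. The proof is in Section \ref{p1}.
\item Section \ref{s22} treats the independence of any number of blocks of any sizes, including complete independence. The proof is in Section \ref{p2}.
\item Section \ref{s23} treats the equality of several distributions and of several covariance matrices. The proof is in Section \ref{p3}.
\item Section \ref{s24} gives lower bounds, proved in Section \ref{p4}.
\end{itemize}

The moment formulas used by Jiang and Yang are not available in a usable form under general alternatives. We use instead a variant of the second order Poincar\'e inequality of Chatterjee (2009); see also Nourdin, Peccati and Reinert (2009) and Vidotto (2020). Han, Jiang and Shen applied Chatterjee's inequality to null distributions of LRTs. Like Zhao (2026a), we separate the part of the statistic that is linear in the Wishart matrices. To reach the boundary $n=p+1$, we work with the Bartlett decomposition and write each $\log\chi^2$ variable as a Gaussian quadratic form. The hardest case occurs when one nearly singular sample dominates all the others. It is handled by an analysis on dyadic scales.

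Section \ref{s3} draws the consequences for sizes and powers, and Section \ref{s4} lists what remains open.

\section{Main Results}

For a random variable $F$ with mean $\mu$ and variance $\sigma^2\in(0,\infty)$, let
$$\cW(F)=\int_{-\infty}^\infty\Big|P\Big(\frac{F-\mu}\sigma\le x\Big)-\Phi(x)\Big|\,dx$$
be the Wasserstein distance from its standardization to $N(0,1)$. The Kolmogorov distance is at most $\cW(F)^{1/2}$. Throughout, $p\ge2$, population covariance matrices are positive definite, and $C,c$ are positive absolute constants. We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean or Frobenius norm. Put
$$\eps(n,p,k)=\frac1{p\sqrt k}+\frac1{\sqrt n}+\frac1{(n-p)\log^{3/2}p},\qquad n>p.$$
Note that $\eps(n,p,k)\le C(\log p)^{-3/2}$ for all $n>p$ and $k\geq1$. Each statistic below is a decreasing affine function of the log likelihood ratio in Jiang and Yang (2013). The condition that the sample sizes exceed $p$ is needed for it to be finite.

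\subsection{Testing Sphericity and Specified Values}\label{s21}

Let $x_1,\dots,x_n$ be i.i.d.\ $N_p(\mu,\Sigma)$, and let $A=\sum_j(x_j-\bar x)(x_j-\bar x)^\top$. The statistics for $H_0:\Sigma=\lambda I$ and for $H_0:\mu=0,\ \Sigma=I$ are, respectively,
\begin{equation}\label{one}
F=p\log\tr A-\log\det A,\qquad F=\tr A+n|\bar x|^2-n\log\det A.
\end{equation}

\begin{theorem}\label{t1}
For all $n>p$ and all $\mu,\Sigma$, both statistics in \eqref{one} satisfy $\cW(F)\le C\eps(n,p,1)$.
\end{theorem}

\subsection{Testing Independence of Components}\label{s22}

Partition $\Sigma$ and $A$ according to $p=p_1+\dots+p_k$, where $k\ge2$. The statistic for the hypothesis that $\Sigma$ is block diagonal is
\begin{equation}\label{ind}
F=\sum_{i=1}^k\log\det A_{ii}-\log\det A.
\end{equation}
Let $d=n-p$ and $s=p-\max_ip_i$, and put
$$\eps_0=\frac1{\sqrt{ps}}+\frac1{\sqrt{d\min(d,s)}\,\log^{3/2}(2+s/d)}.$$
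With $\psi$ the digamma function, let $f(j)=\sum_{l\le j}\psi(\frac{n-l}2)$ and $f_1(j)=\sum_{l\le j}\psi'(\frac{n-l}2)$. The null mean and variance are $\mu_0=\sum_if(p_i)-f(p)$ and $\sigma_0^2=f_1(p)-\sum_if_1(p_i)$. Finally, let $I+D$ be the matrix with blocks $\Sigma_{ii}^{-1/2}\Sigma_{ij}\Sigma_{jj}^{-1/2}$.

\begin{theorem}\label{t2}
For all $n>p$, all partitions and all $\mu,\Sigma$, the statistic \eqref{ind} satisfies
$$\cW(F)\le C(\eps_0+n^{-1/2}).$$
Under $H_0$ the term $n^{-1/2}$ may be omitted. Moreover, $EF=\mu_0-\log\det(I+D)$ and
\begin{equation}\label{var}
\sigma_0^2+\frac{2|D|^2}{n-1}\le\Var F\le\sigma_0^2+\frac{C|D|^2}n.
\end{equation}
\end{theorem}

The bound tends to zero exactly when $p\to\infty$ and $n-\max_ip_i\to\infty$. Complete independence is the case $k=p$. There $s=p-1$, and the bound has the same order as $\eps(n,p,1)$. This is seen by considering separately $d\ge p$, $\sqrt p\le d<p$ and $d<\sqrt p$.

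\subsection{Testing Equality of Several Distributions or Covariance Matrices}\label{s23}

Take $k\ge2$ independent samples of sizes $n_i$ from $N_p(\mu_i,\Sigma_i)$, and let $n=\sum_in_i$. Let $A_i$ be the centered scatter matrix of sample $i$, and $A_0$ that of the combined sample. The LRT statistic for equality of the distributions, and Bartlett's statistic for equality of the covariance matrices, are
\begin{equation}\label{many}
F=n\log\det A_0-\sum_{i=1}^kn_i\log\det A_i,\qquad
F=(n-k)\log\det\sum_{i=1}^kA_i-\sum_{i=1}^k(n_i-1)\log\det A_i.
\end{equation}

\begin{theorem}\label{t3}
Let $n_*=\min_in_i>p$. For all $k\ge2$ and all $\mu_1,\dots,\mu_k,\Sigma_1,\dots,\Sigma_k$, both statistics in \eqref{many} satisfy $\cW(F)\le C\eps(n_*,p,k)$.
\end{theorem}

The matrices $\Sigma_i$ need not commute or be comparable, and the sample sizes may be arbitrarily unbalanced. The theorem also gives a CLT for fixed $p$ when $k$ and $n_*$ tend to infinity.

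\subsection{Sharpness of the Bounds}\label{s24}

\begin{theorem}\label{t4}
Let $n>p$.
\begin{itemize}
\item[(a)] Under $H_0$, the statistic \eqref{ind} satisfies $\cW(F)\ge c\,\eps_0$ for every partition.
\item[(b)] For complete independence, $c\,\eps(n,p,1)\le\sup_\Sigma\cW(F)\le C\eps(n,p,1)$.
\item[(c)] For either statistic in \eqref{many} with $k=2$ and $n_1=n$, the supremum of $\cW(F)$ over $n_2\ge n$ and the parameters is at least $c\,\{n^{-1/2}+(n-p)^{-1}\log^{-3/2}p\}$.
\end{itemize}
\end{theorem}

By (a), the condition for asymptotic normality stated after Theorem \ref{t2} is necessary. The term $1/(p\sqrt k)$, which is absent from (c), is the order of the skewness of the classical chi-square limit.

\section{Sizes and Powers}\label{s3}

For any of the six tests, let $\mu_0,\sigma_0^2$ be the null mean and variance of $F$, and reject when $F>\mu_0+z_\alpha\sigma_0$, where $\Phi(z_\alpha)=1-\alpha$. If $\eps$ denotes the bound in the relevant theorem, then at every value of the parameters
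\begin{equation}\label{power}
\Big|P(\text{reject})-\Phi\Big(\frac{EF-\mu_0-z_\alpha\sigma_0}{\sqrt{\Var F}}\Big)\Big|\le C\sqrt\eps.
\end{equation}
For the test of independence this becomes fully explicit.

\begin{coro}\label{cor}
Fix $\alpha\in(0,1)$. If $p\to\infty$ and $n-\max_ip_i\to\infty$, then the test based on \eqref{ind} satisfies
$$\sup_{\mu,\Sigma}\Big|P(\text{\rm reject})-\Phi\Big(\frac{\sum_i\log\det\Sigma_{ii}-\log\det\Sigma}{\sigma_0}-z_\alpha\Big)\Big|\to0.$$
\end{coro}

\section{Conclusions and Discussions}\label{s4}

All six statistics are asymptotically normal uniformly over their parameter spaces. The following questions are not settled here.
\begin{enumerate}
\item Our sharp bounds are in the Wasserstein distance. In the Kolmogorov distance we obtain only their square roots.
\item We standardize by the exact mean and variance. For the statistics \eqref{many} under alternatives, we give no closed form for these moments.
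\item We prove no lower bound for Theorem \ref{t1}, and we do not claim that Theorems \ref{t2} and \ref{t3} are sharp for each individual design.
\item Normality of the populations is used throughout.
\end{enumerate}

\section{Proofs}

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The $L^q$ norm of a random variable, or of the length of a random vector or matrix, is $\|X\|_q$. We write $X=O_*(a)$ if $\|X\|_q\le C_qa$ for each fixed $q$. The letter $\xi$ denotes a variable with $\xi\ge1$ and $\xi=O_*(1)$, which may change from line to line. A variable $\xi_i$ has the same properties, uniformly in $i$, but may depend on the sample $i$.

Only finitely many orders $q$ are used. Since $\cW\le2$, we may assume that all sample sizes exceed a large constant depending on these orders. Additive constants in the statistics are dropped.

\subsection{A Preparation}

Say that an $n\times p$ matrix $G$ with $n\ge p$ has \emph{type I} if its entries are i.i.d.\ $N(0,1)$. It has \emph{type II} if its first column consists of ones and its other entries are i.i.d.\ $N(0,1)$. Put $J=I$ for type I and $J=\diag(0,1,\dots,1)$ for type II. From now on, $n$ and $p$ denote the dimensions of such a matrix. They differ from those of Section 2 by at most one, and $d=n-p+1$ is always the sample size minus the dimension.

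Let $W=G^\top G$, so that $EW=nI$, and let $\nu_l=n-l+1$. By the Bartlett decomposition (Muirhead, 1982, Theorem 3.2.14), $W=T^\top T$, where $T$ is upper triangular with independent entries. Those above the diagonal are $N(0,1)$, and $T_{ll}^2=e^{\lambda_l}\sim\chi^2_{\nu_l}$, except that $T_{11}^2=n$ for type II.

\begin{lemma}\label{wish}
(a) Let $W_E$ be the restriction of the form $W$ to a subspace $E$, and let $d_E=n-\dim E+1$. For $q\le d_E/20$, the $L^q$ norms of $\|W\|/n$ and $d_E^2\|W_E^{-1}\|/n$ are at most $C$.

(b) For type I, a fixed $B\ge0$, and $d$ large in terms of $q$,
$$\tr(BW^{-1})=O_*(\tr B/d),\qquad\|B^{1/2}W^{-1}B^{1/2}\|=O_*(\|B\|/d+\tr B/d^2).$$
\end{lemma}

\begin{proof}
We use three standard facts from Halko, Martinsson and Tropp (2011, Section 10 and Appendix A). For type I, $P(\|G\|>2\sqrt n+t)\le e^{-t^2/2}$ and $P(\|W_E^{-1}\|>9t^2n/d_E^2)\le t^{-d_E}$. Also, for a standard Gaussian matrix $\Gamma$ and fixed $S_1,S_2$,
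\begin{equation}\label{chevet}
\|S_1\Gamma S_2\|=O_*(|S_1|\,\|S_2\|+\|S_1\|\,|S_2|).
\end{equation}

The first two facts give (a) for type I. For type II, take an orthonormal basis of $E$ in which only the first vector involves the first coordinate. Its image under $G$ is $y=a\mathbf1+bg$, where $a^2+b^2=1$ and $g$ is standard normal and independent of the other images. By rotation invariance, $W_E$ is a type I Gram matrix whose first vector has been rescaled to length $|y|$. Since
$$Ee^{-t|y|^2}=(1+2tb^2)^{-n/2}e^{-tna^2/(1+2tb^2)}\le(1+2t)^{-n/2},$$
the negative moments of $|y|^2$ are at most those of $\chi_n^2$. Thus (a) follows.

The first bound in (b) holds because the diagonal entries of $W^{-1}$ are $1/\chi_d^2$. The second follows from (a) if $p\le n/2$. Otherwise write $W^{-1}=O\Lambda O^\top$ with $O$ Haar and independent of $\Lambda$. We use the usual comparison with a $p\times p$ Gaussian matrix $\Gamma$ having polar factor $O$: here $E(\Gamma\mid O)=c_pO$ with $c_p\asymp\sqrt p$. Jensen's inequality and \eqref{chevet} bound the norm by $O_*((\|B\|\tr\Lambda+\|\Lambda\|\tr B)/p)$. Finally, $\tr\Lambda=O_*(p/d)$ and $\|\Lambda\|=O_*(p/d^2)$.
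\end{proof}

The Weierstrass product for the Gamma function gives the representation
\begin{equation}\label{weier}
\lambda_l=E\lambda_l-\sum_{j\ge0}\frac{\chi^2_{2,j}-2}{\nu_l+2j},
\end{equation}
with independent $\chi_2^2$ variables. So $T$ is a smooth function of a sequence $x$ of independent $N(0,1)$ variables. The symbol $\nabla$ refers to $x$. For a direction $h$, let $h_{(l)}$ be its component on the variables that generate $\lambda_l$.

By \eqref{weier}, $\|\nabla^2\lambda_l\|=2/\nu_l$. Let $t_l$ be row $l$ of $T$. The variables $\nu_l|\nabla\lambda_l|^2$ and $|t_l|^2/\nu_l$ have bounded means and fluctuations $O_*(\nu_l^{-1/2})$. Since $\sum_l\nu_l^{-q/2}\le C$ for $q\ge4$, their maxima over $l$ are $O_*(1)$. Hence, for all $l$ at once,
\begin{equation}\label{chain}
|t_l|\le\xi\sqrt{\nu_l},\qquad|\nabla T_{ll}|\le\xi,\qquad\|\nabla^2T_{ll}\|\le\xi/\sqrt{\nu_l}.
\end{equation}

\begin{lemma}\label{stein}
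Let $F(x)$ and its first two derivatives lie in $L^4$, and let $\sigma^2=\Var F$. Then
$$\cW(F)\le3\Theta/\sigma^3,\qquad\Theta=\sup E\big|\nabla^2F(x)[\nabla F(x'),\nabla F(x'')]\big|,$$
where the supremum is over all couplings of three standard Gaussian sequences.
\end{lemma}

\begin{proof}
Assume $EF=0$ and $\sigma=1$. Let $x_t=tx+\sqrt{1-t^2}\,y$, with $y$ an independent copy of $x$. We use two facts from Nourdin and Peccati (2012, Chapters 2 and 3). First,
\begin{equation}\label{cov}
\Cov(F_1,F_2)=\int_0^1E\langle\nabla F_1(x),\nabla F_2(x_t)\rangle\,dt.
\end{equation}
Second, $\cW(F)\le\sup|E[f'(F)-Ff(F)]|$ over functions with $|f'|\le1$ and $|f''|\le2$.

Put $\tau(x)=\int_0^1E_y\langle\nabla F(x),\nabla F(x_t)\rangle\,dt$. By \eqref{cov}, $E\tau=1$ and $E[Ff(F)-f'(F)]=\Cov(\tau,f'(F))$. Apply \eqref{cov} again, using
$$\nabla\tau=\int_0^1E_y\big\{\nabla^2F(x)\nabla F(x_t)+t\,\nabla^2F(x_t)\nabla F(x)\big\}\,dt.$$
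This bounds the covariance by $2(1+\frac12)\Theta$.
\end{proof}

Define $u_l=\sum_{j\le l}T_{jl}^2-n\lambda_l$. These variables are independent, and $\sum_lu_l=\tr W-n\log\det W$. For type II, $u_1$ is constant and is omitted. From $z^{-1}+\frac12z^{-2}\le\psi'(z)\le z^{-1}+z^{-2}$ we get
\begin{equation}\label{vl}
v_l:=\Var u_l=n^2\psi'(\nu_l/2)-2n\asymp nl/\nu_l.
\end{equation}
For several independent matrices $G_1,\dots,G_k$, each with $p$ columns, we add an index $i$ to this notation.

\begin{prop}\label{reg}
Let $U$ be a sum of some of the $u_{il}$, with variance $u^2$. Let $\Psi$ be a smooth function of $W_1,\dots,W_k$, with symmetric gradient $\Psi_i$ in $W_i$. Put $F=U+\Psi$ and $\sigma^2=\Var F$. Suppose that for some $\eta\ge1$:
\begin{itemize}
\item[(i)] $\max_i\|J\Psi_iJ\|\le\xi\eta$, and the Hessian of $\Psi$ in the Gaussian entries of $G_1,\dots,G_k$ has norm at most $\xi\eta$;
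\item[(ii)] $u^2+\sum_i\|G_i\Psi_iJ\|_q^2\le C_q\sigma^2$ for each fixed $q$.
\end{itemize}
Then $\cW(F)\lesssim\eta/\sigma+\gamma$, where $\gamma=u^{-3}\sum n_iv_{il}/\nu_{il}$ and the sum is over the terms of $U$.
\end{prop}

\begin{proof}
The gradient of $\Psi$ in $T_i$ is the restriction of $2T_i\Psi_i$ to the random entries. By \eqref{chain},
$$|\nabla_i\Psi|\le\xi_i|G_i\Psi_iJ|,\qquad|\partial\Psi/\partial T_{i,ll}|\le\xi\xi_i\eta\sqrt{\nu_{il}}.$$
Differentiating $u_{il}$ gives $|\nabla u_{il}|=O_*(\sqrt{v_{il}})$. Hence $\sum_i\|\nabla_iF\|_q^2\lesssim\sigma^2$. The chain rule, (i) and \eqref{chain} give
$$|\nabla^2F[h,h']|\le\xi\eta\Big(\sum_i\xi_i^2|h_i|^2\Big)^{1/2}\Big(\sum_i\xi_i^2|h_i'|^2\Big)^{1/2}+\sum\xi_i\frac{n_i}{\nu_{il}}|h_{(il)}||h'_{(il)}|.$$
The first term contributes $O(\eta\sigma^2)$ to $\Theta$. For the second, by H\"older's inequality it is enough to bound
$$\sum_i\Big\|\sum_l\frac{n_i}{\nu_{il}}|\nabla_{(il)}F|^2\Big\|_2.$$
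The part coming from $\nabla U$ is $O(\gamma u^3)$. In the part coming from $\nabla\Psi$, the indices with $\nu_{il}\ge n_i/2$ give $O(\sigma^2)$. For the remaining indices $n_i^2/\nu_{il}\lesssim v_{il}$, so their sum for sample $i$ is at most
$$\xi\xi_i\eta\sum_l\frac{n_i}{\sqrt{\nu_{il}}}|\nabla_{(il)}\Psi|\lesssim\xi\xi_i\eta\Big(\sum_lv_{il}\Big)^{1/2}|\nabla_i\Psi|.$$
Summing the norms over $i$ gives $O(\eta\sigma^2)$. Now apply Lemma \ref{stein}, noting that $u\lesssim\sigma$.
\end{proof}

\begin{lemma}\label{rate}
If $U$ contains all the $u_{il}$, then $u^{-1}+\gamma\lesssim\eps$, where
$$\eps=(p\sqrt k)^{-1}+n_*^{-1/2}+d_*^{-1}\log^{-3/2}p$$
and $n_*,d_*$ are the minima of the $n_i,d_i$.
\end{lemma}

\begin{proof}
By \eqref{vl}, $u^2\gtrsim kp^2$. Samples with $d_i\ge p$ have $n_i/\nu_{il}\le2$ and together contribute $O(1/u)$ to $\gamma$. Those with $\sqrt p\le d_i<p$ contribute $O(\sqrt p/u)$, which is $O(n_*^{-1/2})$ because then $n_*\le2p$. Each remaining sample adds at most $Cp^3/d_*$ to $\gamma u^3$ and at least $cp^2\log p$ to $u^2$.
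\end{proof}

Finally, consider a linear statistic $Q=\sum_i\tr(B_iW_i)$ with symmetric $B_i$. It is a Gaussian polynomial of degree two, so
\begin{equation}\label{lin}
\Var Q\ge2\sum_in_i|JB_iJ|^2,\qquad\sum_i\|G_iB_iJ\|_q^2\le C_q\Var Q.
\end{equation}
Also $\Cov(Q,\tr W_i)=2n_i\tr(JB_i)$ and $\Cov(Q,\log\det W_i)=2\tr(JB_i)$. Therefore
\begin{equation}\label{orth}
\Cov(Q,\ \tr W_i-n_i\log\det W_i)=0.
\end{equation}

\subsection{Proof of Theorem \ref{t1}}\label{p1}

Let $U=\tr W-n\log\det W$.

For the test of specified values, the matrix with rows $(1,x_j^\top)$ is $GL$, where $G$ has type II and
\begin{equation}\label{aug}
L=\begin{pmatrix}1&\mu^\top\\0&\Sigma^{1/2}\end{pmatrix}.
\end{equation}
Then $F=U+Q$ with $Q=\tr((LL^\top-I)W)$. By \eqref{lin} and \eqref{orth}, Proposition \ref{reg} applies with $\eta\lesssim1+\sigma/\sqrt n$. Lemma \ref{rate} finishes the proof.

For sphericity, take $G$ of type I and scale so that $\tr\Sigma=p$. Put $D=\Sigma-I$ and $y=\tr(\Sigma W)/(np)$. Then
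$$nF=U+Q-V,\qquad Q=\tr(DW),\qquad V=np(y-\log y).$$
We have $y-1=O_*(|\Sigma|/(p\sqrt n))$, and $1/y=O_*(1)$ by Jensen's inequality. The gradient of $V$ in $G$ is $2(1-1/y)G\Sigma$. Its length is $O_*(|\Sigma|^2/p)=O_*(1+|D|)$, since $|\Sigma|^2=p+|D|^2$ and $|D|\le p$. By the Poincar\'e inequality, $\Var V\lesssim1+|D|^2$, whereas $\Var(U+Q)\gtrsim p^2+n|D|^2$. We may assume $p$ large, so (ii) holds and $n|D|^2\lesssim\sigma^2$.

Since $|G\Sigma|^2\le npy\|\Sigma\|$, the Hessian of $V$ has norm $O_*(\|\Sigma\|)$. So (i) holds with $\eta=\|\Sigma\|\lesssim1+\sigma/\sqrt n$, and we conclude as before. \qed

\subsection{Proofs of Theorem \ref{t2} and Corollary \ref{cor}}\label{p2}

Assume that $\Sigma=I+D$ and that $p_1$ is the largest block size. Take $G$ of type I. Let $K_i$ be block column $i$ of $\Sigma^{1/2}$, so that $K_i^\top K_i=I$ and $A_{ii}=K_i^\top WK_i$. The formula for $EF$ follows from the Bartlett decomposition. Write
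$$nF=U_0+Q-\sum_iV_i,$$
where $U_0=\tr W-n\log\det W$, $Q=\tr(DW)$ and $V_i=\tr A_{ii}-n\log\det A_{ii}$.

\step{Step 1: the variance.}
In a basis beginning with the columns of $K_i$, we have $V_i=\sum_{l\le p_i}u_l$. Thus $\Cov(U_0,V_i)=\Var V_i$. By \eqref{orth}, $Q$ is uncorrelated with $U_0$ and with each $V_i$. Therefore
$$\sigma^2:=\Var(nF)=n^2\sigma_0^2+2n|D|^2+\sum_{i\ne j}\Cov(V_i,V_j).$$

Fix $i\ne j$ and let $m=\min(p_i,p_j)\le n/2$. Pass to canonical coordinates, with correlations $\rho_1,\dots,\rho_m$. Given their first $m$ columns, $V_i$ and $V_j$ have the same conditional expectation $\sum_{l\le m}u_l$, up to constants. This function is even in each column and symmetric in the columns. Let $c_\alpha$ be its normalized Hermite coefficients, and let $|\alpha_a|$ be the degree in column $a$, which is even. Then
$$0\le\Cov(V_i,V_j)=\sum_{\alpha\ne0}c_\alpha^2\prod_a\rho_a^{|\alpha_a|}\le\sum_a\rho_a^2\sum_{\alpha:\,\alpha_a\ne0}c_\alpha^2=v_m|\Sigma_{ij}|^2\lesssim n|\Sigma_{ij}|^2.$$
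This proves \eqref{var}.

\step{Step 2: the comparison of $u$ with $\sigma$.}
Use a basis beginning with $K_1$, and put $U=U_0-V_1=\sum_{l>p_1}u_l$. The formula \eqref{vl} is convex in $l$. It is nonpositive at $l=0$, since $\psi'(z+\frac12)\le1/z$. So $v_l/l$ is increasing. The $l$th index of a block $i\ge2$ has position at least $2l$ among all the indices. Hence $\sum_{i\ge2}\Var V_i\le u^2/2$, and
$$\sigma^2\ge u^2/2+2n|D|^2.$$
Summation of \eqref{vl} gives
$$u^2\asymp np\log(1+s/d)\gtrsim ps,\qquad\gamma u^3\asymp\frac{n^2ps}{d(d+s)}.$$
Considering $s\le d$ and $s>d$ separately, we find $\gamma\asymp\eps_0$.

\step{Step 3: the derivatives.}
Put $\Psi=Q-\sum_{i\ge2}V_i$. For $i\ge2$ we have $p_i\le n/2$, so $E_i=I-nA_{ii}^{-1}$ satisfies $\|E_i\|=O_*(\sqrt{p_i/n})$. Lemma \ref{wish}(a), with moments of order $q+\log n$, also gives $\max_{i\geq2}\|nA_{ii}^{-1}\|=O_*(1)$.

We shall repeatedly use the following bound, obtained by differentiating twice. If $A=X^\top X$, then
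\begin{equation}\label{hess}
\big|(\log\det X^\top X)''[H,H']\big|\le4|HA^{-1/2}|\,|H'A^{-1/2}|.
\end{equation}
As $\sum_i|HK_i|^2\le\|\Sigma\||H|^2$, condition (i) holds with $\eta=1+|D|\lesssim1+\sigma/\sqrt n$.

Let $\tilde E=\diag(0,E_2,\dots,E_k)$, and let $D_{\cdot i}$ be block column $i$ of $D$. The gradient of $\sum_{i\ge2}V_i$ in $W$ is $\Sigma^{1/2}\tilde E\Sigma^{1/2}$, and
$$|G\Sigma^{1/2}\tilde E\Sigma^{1/2}|^2\le\|W\|\,|\Sigma\tilde E|^2\le\|W\|\sum_{i\ge2}(p_i+|D_{\cdot i}|^2)\|E_i\|^2=O_*(ps+n|D|^2).$$
So (ii) holds, and Proposition \ref{reg} proves the theorem. Under $H_0$ we have $\eta=1$, which removes the term $n^{-1/2}$. \qed

\medskip\noindent\textbf{Proof of Corollary \ref{cor}.}
Let $t=-\sigma_0^{-1}\log\det(I+D)$. Since $\tr D=0$ and $z-\log(1+z)\gtrsim z^2/(1+|z|)$, we have $|D|^2\lesssim t\sigma_0+t^2\sigma_0^2$. By Step 2, $n\sigma_0\to\infty$. So \eqref{var} gives $\Var F/\sigma_0^2=1+o(1+t^2)$, uniformly in $\Sigma$. Now apply \eqref{power} along subsequences on which $t$ is bounded or tends to infinity. \qed

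\subsection{Proof of Theorem \ref{t3}}\label{p3}

Both statistics have the form
\begin{equation}\label{model}
F=N\log\det A-\sum_in_i\log\det W_i,\qquad A=\sum_iA_i,\quad A_i=L_i^\top W_iL_i,\quad N=\sum_in_i,
\end{equation}
with invertible $L_i$. For Bartlett's statistic the $G_i$ have type I and $L_i=\Sigma_i^{1/2}$. For the other statistic they have type II and $L_i$ is as in \eqref{aug}. Indeed, the determinant of the Gram matrix of rows $(1,x_j^\top)$ is the number of rows times the determinant of the centered scatter matrix.

Multiplying all the $L_i$ on the right by one matrix changes $F$ by a constant. Put
$$M_i=EA_i,\qquad M=\sum_iM_i,\qquad w_i=\tr(M_iM^{-1})/p,$$
so that $\sum_iw_i=1$. In the next lemma the types may be mixed.

\begin{lemma}\label{pool}
Let $0<\delta\le1/2$, and let $\cI$ be a set of samples each of which has $d_i>\delta p$ or $w_i\le1-\delta$. Then, with constants depending on $\delta$,
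$$A\ge\xi^{-1}\sum_{i\in\cI}M_i,\qquad\sum_{i\in\cI}A_i\le\xi\sum_{i\in\cI}M_i.$$
If $1\notin\cI$, this remains true when the last $r\le\delta p/4$ rows of $T_1$ are deleted from $A$.
\end{lemma}

\begin{proof}
We begin with an averaging fact. Let fixed matrices $B_i\ge0$ of order at most $p$ sum to $I$, and let $\kappa_i>0$ be random. The Jensen and Cauchy--Schwarz inequalities give
$$\tr\Big(\sum_i\kappa_iB_i\Big)^q\le\sum_i\kappa_i^q\tr B_i,\qquad\Big(\sum_i\kappa_i^{-1}B_i\Big)^{-1}\le\sum_i\kappa_iB_i.$$
So for $q\ge\log p$, the operator norms of $\sum_i\kappa_iB_i$ and $(\sum_i\kappa_i^{-1}B_i)^{-1}$ have $L^q$ norm at most $e\max_i\|\kappa_i\|_q$. All variables $\kappa$ below have bounded $L^q$ norms up to order $c_\delta n_*$, which is much larger than $\log p$. The upper bound now follows from Lemma \ref{wish}(a).

For the lower bound, since $\sum_iw_i=1$, it suffices to prove
\begin{equation}\label{help}
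A_i+w_i(A-A_i)\ge M_i/\kappa_i,\qquad i\in\cI.
\end{equation}
If $d_i>\delta p$, this is Lemma \ref{wish}(a). Otherwise $n_i\le2p$ and $w_i\le1-\delta$. Normalize $M=I$. As $\tr M_i=w_ip$, there is a subspace of dimension at least $\delta p/2$ on which $M_i\le w_i/(1-\delta/2)$. On it, $M-M_i\ge\delta/2$, and hence $w_i(M-M_i)\ge\delta M_i/4$.

Choose inside it a subspace $E$ of dimension $\lfloor\delta p/4\rfloor$. If rows of $T_1$ are deleted, choose $E$ so that these rows vanish on $L_1E$. Since $\dim E\le p/2$, Lemma \ref{wish}(a) and the averaging fact give $A-A_i\ge(M-M_i)/\kappa$ on $E$. By the min-max principle,
$$w_iL_i^{-\top}(A-A_i)L_i^{-1}\ge b\Pi,\qquad b=\delta n_i/(4\kappa),$$
where $\Pi$ is a projection of rank $\dim E$ that is independent of $W_i$.

Let $a=\|(W_i)_{\ker\Pi}^{-1}\|$. For any vector $y$,
$$|y-\Pi y|\le\sqrt a\,(|G_iy|+\|G_i\||\Pi y|).$$
Hence $\|(W_i+b\Pi)^{-1}\|\le2a+(1+2a\|W_i\|)/b$. Lemma \ref{wish}(a) now gives \eqref{help}.
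\end{proof}

A small absolute constant $\delta$ will be chosen in Case II.

\subsubsection*{Case I: every sample has $d_i>\delta p$ or $w_i\le1-\delta$}

Normalize $M=NI$. By Lemma \ref{pool}, $\xi^{-1}I\le A/N\le\xi I$. Write $F=U+Q-V$, where $U$ is the sum of all the $u_{il}$ and
$$Q=\sum_i\tr((L_iL_i^\top-I)W_i),\qquad V=\tr A-N\log\det A.$$
Put $K_i=JL_i$ and $S_i=K_i^\top K_i$. Then $L_i^\top L_i=S_i+a_ia_i^\top$, where $a_i^\top$ is the first row of $L_i$ for type II and $a_i=0$ for type I. Define
$$D_i=K_iK_i^\top-J,\qquad\theta^2=\sum_in_i|D_i|^2,\qquad m_i=\tr S_i,\qquad m=\max_im_i.$$
From $\sum_in_iL_i^\top L_i=NI$ and $n_i\ge p$ we obtain
\begin{equation}\label{elem}
n_i\|L_i\|^2\le N,\qquad m_i\le Np/n_i,\qquad\theta\lesssim N,\qquad\sum_in_i|a_i|^4\le N^2.
\end{equation}
Also $\|S_i\|\le1+|D_i|$. By \eqref{hess}, condition (i) of Proposition \ref{reg} holds for $\Psi=Q-V$ with $\eta=1+\theta/\sqrt{n_*}$. It remains to prove (ii) and $\theta\lesssim\sigma$.

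\step{Step 1: $\sigma\gtrsim p+m$.}
Fix $i$ with $n_i\le N/2$. Let $W^\circ=W_i$ for type I. For type II let $W^\circ$ be the Gram matrix of $T_i$ without its first row and column. In both cases $W^\circ$ is Wishart, of dimension $p^\circ\ge p-1$ and with $n^\circ\ge n_i-1$ degrees of freedom. Given all the other variables,
$$F=N\log\det(B+K_i^\top W^\circ K_i)-n_i\log\det W^\circ$$
for a fixed $B$, where we omit the zero row of $K_i$. Put
$$P=(W^\circ)^{1/2}K_iA^{-1}K_i^\top(W^\circ)^{1/2},\qquad\ell=\tr P.$$
Then $0\le P\le I$. The trace of $K_i^\top W^\circ K_i$ is a positive combination of $\chi^2_{n^\circ}$ variables with mean $n^\circ m_i$. So both $N\ell/(n_im_i)$ and its reciprocal are $O_*(1)$.

Differentiating in the scale of $W^\circ$ gives $\Cov(F,\tr W^\circ)=2(NE\ell-n_ip^\circ)$. Thus
\begin{equation}\label{low1}
\sigma\gtrsim|NE\ell-n_ip^\circ|/\sqrt{n_ip}.
\end{equation}
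Next let $\Delta$ be the invariant Laplacian on positive definite matrices,
$$\Delta f(W)=\sum_S\frac{d^2}{dt^2}f(W^{1/2}e^{tS}W^{1/2})\Big|_{t=0},$$
where $S$ runs over an orthonormal basis of the symmetric matrices. We have $\Delta\log\det W=0$ and
$$\Delta F=\tfrac N2\{(p^\circ+1)\ell-\ell^2-\tr P^2\}\ge\tfrac N2\,\ell(p^\circ-\ell).$$
The density of $W^\circ$ with respect to the invariant measure is proportional to $(\det W)^{n^\circ/2}e^{-\tr W/2}$. Integration by parts gives $E\Delta F=\Cov(F,\zeta)$, where
$$4\zeta=|W^\circ-n^\circ I|^2-(p^\circ+1)\tr W^\circ.$$
The Poincar\'e inequality gives $\Var\zeta\lesssim n_i^2p^2$. Hence
\begin{equation}\label{low2}
\sigma\gtrsim NE[\ell(p^\circ-\ell)]/(n_ip).
\end{equation}

If $E\ell>3p^\circ/4$, then \eqref{low1} gives $\sigma\gtrsim Np/n_i\ge\max(m_i,p)$. Otherwise $P(\ell\le7p^\circ/8)\ge1/7$, while $P(\ell\le cn_im_i/N)\le1/14$ for small $c$. Then \eqref{low2} gives $\sigma\gtrsim m_i$, and \eqref{low1} gives $\sigma\gtrsim p^\circ-Cm_i$. In either case $\sigma\gtrsim p+m_i$. At least one sample has $n_i\le N/2$, and any other has $m_i\le2p$. This proves the claim.

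\step{Step 2: the gradient of $V$.}
Let $Y=A/N-I$ and $\cE=E(Y^2)$. The gradient of $V$ in the Gaussian entries of $G_i$ is $2G_iL_iY(A/N)^{-1}K_i^\top$. Its squared length is at most
$$\xi\|W_i\|\big(|S_iY|^2+\|S_i\|\,|Ya_i|^2\big).$$
The entries of $Y$ are Gaussian polynomials of degree two. By hypercontractivity, the sum $g^2$ over $i$ of the squared $L^q$ norms of these gradients satisfies
$$g^2\lesssim\sum_in_i\big\{\tr(S_i^2\cE)+(1+|D_i|)a_i^\top\cE a_i\big\}\lesssim N\tr\cE+\theta^2\|\cE\|+\tr(\Xi\cE),$$
where $\Xi=\sum_in_i|D_i|a_ia_i^\top$. A second moment calculation gives
$$E(A_j-M_j)^2\le2n_j\{m_j(S_j+a_ja_j^\top)+|a_j|^2S_j\}.$$
Therefore
$$\cE\le\frac{2m}NI+2\Omega,\qquad\Omega=\frac1{N^2}\sum_jn_j|a_j|^2S_j.$$
By \eqref{elem}, $\|\Omega\|\le1/n_*$, $\tr\Omega\le pm/N$ and $\tr\Xi\le\theta N$. Also,
$$|\Xi|^2\le\sum_{i,j}n_in_j|D_i|^2(a_i^\top a_j)^2\le N\sum_in_i|D_i|^2|a_i|^2\le N^2\theta^2/n_*.$$
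Since $\tr(S_j\Xi)\le\tr\Xi+|D_j||\Xi|$, it follows that $\tr(\Omega\Xi)\le p\theta+\theta^2/\sqrt{n_*}$. Collecting terms and using Step 1,
$$g^2\lesssim(p+m)(p+\theta)+\theta^2/\sqrt{n_*}\lesssim\sigma^2+\sigma\theta+\theta^2/\sqrt{n_*}.$$

\step{Step 3: conclusion.}
By \eqref{orth} and the Poincar\'e inequality,
$$u^2+\Var Q\le2\sigma^2+2\Var V\lesssim\sigma^2+\sigma\theta+\theta^2/\sqrt{n_*}.$$
Since $\Var Q\ge2\theta^2$ and $n_*$ is large, $u^2+\Var Q+g^2\lesssim\sigma^2$. Thus (ii) holds and $\theta\lesssim\sigma$. Proposition \ref{reg} and Lemma \ref{rate} give $\cW(F)\lesssim\eps$.

\subsubsection*{Case II: $d_1\le\delta p$ and $w_1>1-\delta$}

Here the constants do not depend on $\delta$ until it is chosen in Step 4. Write $n,d,T$ for $n_1,d_1,T_1$, and normalize $L_1=I$. We have $n\le2p$ and $N-n\ge N/3$, and $p$ is large. Put $B=A-W_1$ and $\bar B=EB$. Let $r_0$ be a large constant, depending only on the orders of the moments used.

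\step{Step 1: reduction to $G_1$ of type I.}
Suppose that $G_1$ has type II. Let $g$ be an independent standard normal vector in $\mathbb R^n$. By rotation invariance, we may replace the column of ones in $G_1$ by $\hat g=\sqrt n\,g/|g|$. Let $\tilde F$ be the statistic obtained by using $g$ instead. We claim that
\begin{equation}\label{swap}
\|F-\tilde F\|_2\lesssim N\eps.
\end{equation}
Step 4 shows that $\Var\tilde F\gtrsim N^2$. So \eqref{swap} implies $\cW(F)\le\cW(\tilde F)+C\eps$.

The replacement changes $\log\det W_1$ by $O_*(n^{-1/2})$. Stack the matrices $G_iL_i$. Then $\log\det A$ changes by $2\log(\hat\rho/\rho)$, where $\hat\rho$ and $\rho$ are the distances from the two versions of the first column to the span of the others.

Let $P$ be the upper left $n\times n$ block of the projection onto the orthogonal complement of that span. Then $P_0\le P\le I$, where $P_0$ is the projection of rank $d$ onto the complement of the other columns of $G_1$. We have $|\hat\rho-\rho|\le|1-\sqrt n/|g||\,|P^{1/2}g|$. Conditionally on everything but $g$,
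$$Ee^{-t\rho^2}\le\det(I+2tP)^{-1/2}\le(1+2t)^{-\tr P/2}.$$
So $z=|\hat\rho-\rho|/\rho$ satisfies $\|z\|_4\lesssim n^{-1/2}$ if $d\ge r_0$, and $Ez^{1/4}\lesssim n^{-1/8}$ always.

Moreover $\rho\ge|P_0g|$, $\hat\rho\ge|P_0\hat g|$ and $\hat\rho-\rho=O_*(1)$. Hence $\log(\hat\rho/\rho)=O_*(1)$. This logarithm is at most $2z$ in absolute value when $z\le1/2$. Its $L^2$ norm is therefore $O(n^{-1/2})$ if $d\ge r_0$, and $O(n^{-1/64})$ always. When $d<r_0$ we have $\eps\gtrsim\log^{-3/2}p$. This proves \eqref{swap}. From now on $G_1$ has type I.

\step{Step 2: the scale at which $B$ matters.}
Rotate so that $\bar B=\diag(b_p,\dots,b_1)$ with $b_1\ge\dots\ge b_p$. Put
$$\beta_j=\max\Big\{b_{j+1},\ \frac1{2j}\sum_{l>j}b_l\Big\},$$
and let $r$ be the least integer $r\ge\max(d,r_0)$ with $\beta_r\le r$. The condition on $w_1$ says that $\sum_jb_j/(n+b_j)<\delta p$. This implies $\beta_j\le j$ for $j=\lceil2\sqrt\delta\,p\rceil$. Hence $r\le3\sqrt\delta\,p$.

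Let $\cU$ be the first $p-r$ indices and $\cV$ the last $r$. Let $T_\cU,T_\cV$ be the corresponding rows of $T$, and $P_\cV$ the projection onto the last $r$ coordinates. If $r>r_0$, put $\beta=r$. If $r=r_0$, put $\beta=\beta_r$ and \emph{condition on} $T_\cV$. In that case all the bounds in Steps 2 and 3 are uniform in $T_\cV$, and derivatives in $T_\cV$ are omitted.

Apply Lemma \ref{pool} with parameter $1/2$ and $\cI=\{2,\dots,k\}$. It gives
\begin{equation}\label{AB}
B\le\xi\bar B,\qquad A\ge T_\cU^\top T_\cU+B\ge\xi^{-1}(T_\cU^\top T_\cU+\bar B),
\end{equation}
with $\xi$ independent of $T_\cV$. We first show that
\begin{equation}\label{last}
\|P_\cV A^{-1/2}\|=O_*(\beta^{-1/2}).
\end{equation}
The left side squared is the norm of the inverse Schur complement of $A$ on $\cV$. If $r=d>r_0$, this complement dominates an $r\times r$ Wishart matrix with $2r-1$ degrees of freedom, and Lemma \ref{wish}(a) applies.

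Otherwise put $b=\max\{\beta_r,\min(b_r,r)\}\le r$. Then $b\ge\beta/2$. This is clear if $r=r_0$, and otherwise follows from $\beta_{r-1}>r-1$. If $b_r\ge b$, then $\bar B\ge bP_\cV$, and \eqref{AB} gives \eqref{last}.

In the remaining case the entries of $\bar B$ on $\cU$ are at most $b$ and sum to $2rb$. So this part of $\bar B$ is an average of matrices $b\Pi$, with $\Pi$ a coordinate projection of rank $2r$ within $\cU$. The inverse is operator convex, and the law of $T_\cU^\top T_\cU$ is invariant under rotations within $\cU$. It is thus enough to treat $T_\cU^\top T_\cU+b\Pi$, with $\Pi$ projecting onto the last $2r$ coordinates of $\cU$. Its Schur complement on $\cV$ is
$$\Gamma^\top(I+T_\Pi T_\Pi^\top/b)^{-1}\Gamma.$$
Here $\Gamma$ is a $2r\times r$ Gaussian block of $T$, and $T_\Pi$ is the $2r\times2r$ diagonal block, which has $\|T_\Pi\|^2=O_*(r)$. By Lemma \ref{wish}(a), the inverse has norm $O_*((1+r/b)/r)=O_*(1/b)$. This proves \eqref{last}.

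Now put $s_a=2^ar$ for $a\ge0$. Divide $\cU$ into blocks, where block $a$ consists of the $l$ with $s_a<p-l+1\le2s_a$. On this block $\nu_l\asymp s_a$. Let $P_a$ project onto the last $2s_a$ coordinates. Let $\Upsilon$ consist of the first $p-r$ columns of $T^{-1}$, and $\Upsilon_a$ of those in block $a$. Stack the matrices $T_iL_i$, $i\ge2$, into $Y$, so that $B=Y^\top Y$. Put $Z=Y\Upsilon$ and $Z_a=Y\Upsilon_a$. We claim that
\begin{gather}
\|\bar B^{1/2}\Upsilon_a\|+\|Z_a\|=O_*(\sqrt{r\beta}/s_a),\qquad\|P_a\Upsilon_b\|=O_*(\sqrt{s_a}/s_b),\qquad|Z|^2=O_*(r),\label{zz}\\
\|P_aA^{-1/2}\|=O_*\big(\sqrt{s_a/(r\beta)}\big).\label{aa}
\end{gather}

The matrix $\Upsilon_a\Upsilon_a^\top$ is dominated by the inverse of the leading $(p-s_a)\times(p-s_a)$ block of $W_1$, padded with zeros. On these coordinates $\bar B$ has trace at most $2r\beta$ and norm $b_{s_a+1}\le4r\beta/s_a$. Also $P_a\Upsilon_b=0$ unless $s_b\le s_a$. Thus \eqref{zz} follows from Lemma \ref{wish}(b) and \eqref{AB}.

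For \eqref{aa}, write any vector as
$$y=\Upsilon(T_\cU y-T_{\cU\cV}y_\cV)+P_\cV y,$$
where $T_{\cU\cV}$ is the upper right block of $T$, which is Gaussian and independent of $\Upsilon$. Lemma \ref{wish}(b) and \eqref{chevet} give $\|P_a\Upsilon\|=O_*(\sqrt{s_a}/r)$ and $\|P_a\Upsilon T_{\cU\cV}\|=O_*(\sqrt{s_a/r})$. Now use $|T_\cU y|\le|A^{1/2}y|$, \eqref{last} and $\beta\le r$.

\step{Step 3: derivatives of $R=\log\det A-\sum_{l\in\cU}\lambda_l$.}
Perturb $T$ by an upper triangular matrix $H$, and each $T_i$, $i\ge2$, by $H_i$. Let $K$ be the resulting perturbation of $Y$. Since $T_\cU\Upsilon=I$, we have $T_\cU+H_\cU=T_\cU(I+\Upsilon H_\cU)$. The rows in $\cV$ annihilate $\Upsilon$, and
$$\det(I+\Upsilon H_\cU)=\prod_{l\in\cU}(1+H_{ll}/T_{ll}).$$
Hence the change in $R$ equals the change in $\log\det A$ when $T_\cU$ is kept fixed, $T_\cV$ becomes $T_\cV+H_\cV$, and $Y$ becomes
\begin{equation}\label{move}
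(Y+K)(I+\Upsilon H_\cU)^{-1}=Y+(K-ZH_\cU)+(ZH_\cU-K)\Upsilon H_\cU+\cdots.
\end{equation}

Let $H_a$ denote the rows of $H$ in block $a$, so that $H_a=H_aP_a$. By \eqref{AB}--\eqref{aa} and $n_iL_i^\top L_i\le\bar B$, the first order terms satisfy
\begin{gather*}
|Z_aH_aA^{-1/2}|\le O_*(s_a^{-1/2})|H_a|,\qquad|H_\cV A^{-1/2}|\le O_*(r^{-1/2})|H_\cV|,\\
|KA^{-1/2}|^2\le\xi\sum_{i\ge2}|H_i|^2/p.
\end{gather*}
The second order term in \eqref{move} enters through $\tr\{A^{-1}Y^\top(ZH_\cU-K)\Upsilon H_\cU\}$. Since $\|YA^{-1/2}\|\le1$, its pieces satisfy
\begin{align*}
|\tr(A^{-1}Y^\top Z_aH_aP_a\Upsilon_bH_b')|&\le O_*((s_as_b)^{-1/2})\,|H_a||H_b'|,\\
|\tr(A^{-1}Y^\top K\Upsilon_bH_b')|&\le O_*(s_b^{-1/2})\Big(\sum_{i\ge2}|H_i|^2/p\Big)^{1/2}|H_b'|.
\end{align*}

For the gradient, we have $\tr(T_\cU A^{-1}T_\cU^\top)\ge\tr(I+Z^\top Z)^{-1}$. Therefore
$$|T_\cV A^{-1/2}|^2+|YA^{-1/2}|^2\le r+|Z|^2=O_*(r).$$
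For $i\ge2$ we also have $|T_iL_iA^{-1}L_i^\top|^2\le\xi\tr(A_i\bar B^{-1})/n_i$. These bounds and \eqref{chain} give
\begin{equation}\label{grad}
\|\nabla_aR\|_q\lesssim\sqrt{r/s_a},\qquad\|\nabla_\cV R\|_q\lesssim1,\qquad\sum_{i\ge2}\|\nabla_iR\|_q^2\lesssim1.
\end{equation}
The derivatives in single diagonal entries are
\begin{equation}\label{diag}
O_*(s_a^{-1/2})\ \text{ in block }a,\qquad O_*(\sqrt{\nu_l}/r)\ \text{ in }\cV,\qquad O_*(\sqrt{\nu_{il}}/n_i)\ \text{ in sample }i\ge2.
\end{equation}
Indeed, they are at most $2\|Z_a\|\|P_aA^{-1/2}\|$, $2|t_l|\|P_\cV A^{-1/2}\|^2$ and $2|t_{il}|\|L_iA^{-1}L_i^\top\|$, respectively. So the bounds hold simultaneously for all entries in one block or sample.

For a random direction $h$, define
$$\|h\|_*=\sum_a\frac{\|h_a\|_4}{\sqrt{s_a}}+\frac{\|h_\cV\|_4}{\sqrt r}+\Big(\frac1p\sum_{i\ge2}\|h_i\|_4^2\Big)^{1/2}.$$
Combine the bounds above with \eqref{hess} and \eqref{chain}, using \eqref{diag} for the second derivatives of the diagonal entries. H\"older's inequality then gives, for any joint law of $x,h,h'$,
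\begin{equation}\label{hessR}
E|\nabla^2R[h,h']|\lesssim\|h\|_*\|h'\|_*.
\end{equation}

\step{Step 4: conclusion.}
We have $F=S+NR$, where
$$S=(N-n)\sum_{l\in\cU}\lambda_l-n\sum_{l\in\cV}\lambda_l-\sum_{i\ge2}n_i\sum_l\lambda_{il}$$
is a sum of independent terms. As $\Var\lambda_l\asymp1/\nu_l$,
$$\Var S\asymp N^2\log(p/r)+\sum_{i\ge1}\sum_ln_i^2/\nu_{il},$$
where constant terms $\lambda_{i1}$ are omitted.

Suppose first that $r>r_0$. By \eqref{grad}, $\Var R\lesssim1$. Since $p/r\ge1/(3\sqrt\delta)$, we can now fix $\delta$ so small that $\sigma^2\asymp\Var S$.

The Hessian of $S$ is block diagonal, with $\|\nabla^2\lambda_l\|=2/\nu_l$. By \eqref{grad} and \eqref{diag}, its contribution to $\Theta$ is at most a constant times
$$\frac{N^3}r+\sum_{i,l}\frac{n_i^3}{\nu_{il}^2}+N^2\Big(\sum_a\frac{Nr}{s_a^2}+\frac nr+\sum_{i\ge2}\frac p{n_i}\Big)\lesssim\frac{N^3}r+\sum_{i,l}\frac{n_i^3}{\nu_{il}^2}.$$
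Also $\|\nabla F\|_*^2\lesssim N^2r^{-1}\log(2r/d)+\sigma^2/p$. So \eqref{hessR} gives
\begin{equation}\label{theta}
\Theta\lesssim\frac{N^3\log(2r/d)}r+\frac{N\sigma^2}p+\sum_{i,l}\frac{n_i^3}{\nu_{il}^2}.
\end{equation}
Each term is $O(\eps\sigma^3)$. For the last, repeat the proof of Lemma \ref{rate} with $n_i^2/\nu_{il}$ in place of $v_{il}$. For the second, use $\sigma\gtrsim N$. The first is $O(\sigma^3/\sqrt p)$ if $r\ge p^{2/3}$. Otherwise $\sigma^2\gtrsim N^2\log p$ and $r^{-1}\log(2r/d)\lesssim1/d$. Lemma \ref{stein} now gives $\cW(F)\lesssim\eps$.

Suppose finally that $r=r_0$. Then $d\le r_0$, so $\eps\gtrsim\log^{-3/2}p$. Let $S_0$ be $S$ without the terms in $\cV$, and let $\sigma_1^2=\Var S_0\gtrsim N^2\log p$. Denote by $\mathsf m$ and $\mathsf v$ the conditional mean and variance of $F$ given $T_\cV$. By \eqref{cov}, \eqref{grad} and \eqref{diag},
$$|\Cov(S_0,R\mid T_\cV)|\lesssim N\sum_a\sqrt{r/s_a}+kp\lesssim N.$$
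Hence $|\mathsf v-\sigma_1^2|\le CN^2$, uniformly in $T_\cV$. The argument for \eqref{theta} applies conditionally. It shows that $F$ is within Wasserstein distance $C\eps\sigma_1$ of $\mathsf m+\sqrt{\mathsf v}\,g_1$, where $g_1$ is an independent $N(0,1)$ variable. The two variables have the same mean and variance.

Let $W'$ be the Gram matrix of the lower right $r_0\times r_0$ block of $T$. The statistic depends on $T_\cV$ only through $N\log\det(B'+W')-n\log\det W'$, where the Schur complement $B'\ge0$ is independent of $W'$. Replacing $W'$ by $I$ changes each log determinant by at most $r_0(|\log\|W'\||+|\log\|W'^{-1}\||)=O_*(1)$. So $\mathsf m-E\mathsf m=O_*(N)$, and $\sigma\asymp\sigma_1$.

Put $\mathsf v_0=\sigma_1^2-CN^2\ge\sigma_1^2/2$. After centering, the normal mixture has the law of $\sqrt{\mathsf v_0}\,g_1+X$, with $X$ independent of $g_1$, $EX=0$ and $\|X\|_3\lesssim N$. For a $1$-Lipschitz $f$, the function $y\mapsto Ef(\sqrt{\mathsf v_0}\,g_1+y)$ has third derivative $O(1/\mathsf v_0)$. By Taylor's formula, replacing $X$ by a centered normal variable of equal variance costs $O(N^3/\sigma^2)$. Therefore $\cW(F)\lesssim\eps+N^3/\sigma^3\lesssim\eps$. \qed

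\subsection{Proof of Theorem \ref{t4}}\label{p4}

\begin{lemma}\label{lower}
Let $X$ be infinitely divisible, with variance $\sigma^2$ and L\'evy measure $\Pi$. Put $\varrho=|\int x^3d\Pi|/\sigma^3$. If $\varrho\lesssim1$ and $\int|x|^5d\Pi\lesssim\varrho\sigma^5$, then $\cW(X)\gtrsim\varrho$.
\end{lemma}

\begin{proof}
Let $EX=0$ and $\sigma=1$. The characteristic function has modulus at least $e^{-t^2/2}$. Its argument is $\int(\sin tx-tx)\,d\Pi=\pm\varrho t^3/6+O(\varrho t^5)$. For a small fixed $t$, this gives $t\,\cW(X)\ge|E\sin tX|\gtrsim\varrho$.
\end{proof}

By \eqref{weier}, $-\lambda_l$ has a L\'evy measure on $(0,\infty)$ whose $j$th moment is of order $\nu_l^{1-j}$ for $2\le j\le5$. The variable $-\log\mathrm{Beta}(a,b)$ has L\'evy density $e^{-ax}(1-e^{-bx})/\{x(1-e^{-x})\}$ on $(0,\infty)$. For $a\ge1/2$, its $j$th moment is of order $a^{1-j}b/(a+b)$. We also use that $n\le pd$, and that $\cW$ is continuous under $L^2$ convergence to a nonconstant limit.

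(a) Let $p_1$ be the largest block size. Under $H_0$, $F$ is a sum over $l>p_1$ of independent variables $-\log\mathrm{Beta}(\nu_l/2,o_l/2)$, where $o_l$ is the total size of the blocks preceding that of $l$ (Muirhead, 1982, Theorem 11.2.4). Here $o_l\asymp l$ and $\nu_l+o_l\asymp n$. So the $j$th L\'evy moment of $F$ is of order $\sum_{l>p_1}l/(n\nu_l^{j-1})$. Thus $\varrho\asymp\gamma\asymp\eps_0$, by Section \ref{p2}. The fifth moment is at most $C/d^2$ times the third, and $d^2\Var F\gtrsim pd/n\ge1$. Lemma \ref{lower} applies.

(b) By Theorem \ref{t2} and (a), it remains to prove the lower bound $cn^{-1/2}$ for large $p$. Let the correlation matrix tend to the matrix of ones. After centering, $F$ converges in $L^2$ to a variable distributed as the centered version of
$$(p-1)\lambda_1-\sum_{l\ge2}\lambda_l.$$
For $j=2,3,5$, the first term has absolute L\'evy moments of order $p^j/n^{j-1}$. Those of the sum are at most $Cp/d^{j-1}$ if $p\le n/2$, and at most $C\log p$ otherwise. They are negligible for large $p$. So $\varrho\asymp n^{-1/2}$, and Lemma \ref{lower} applies.

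(c) Take zero means, $\Sigma_2=I$ and $\Sigma_1=n_2\Sigma$, and let $n_2\to\infty$. After centering, $F/N$ converges in $L^2$ to the centered version of $\log\det(I+\Sigma W)$. Here $W$ is Wishart, and its degrees of freedom are the first sample size or one less. Let $\Sigma$ approach $t\diag(I_j,0)$, and then let $t\to\infty$. The limit is $\lambda_1+\dots+\lambda_j$, centered. For $j=1$, Lemma \ref{lower} gives the bound $cn^{-1/2}$. For $j=p$ and $d\le p$, it gives $cd^{-1}\log^{-3/2}p$. When $d>p$, the second bound follows from the first. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bodnar, T., Dette, H. and Parolya, N. (2019). Testing for independence of large dimensional vectors. \emph{Ann. Statist.} 47. arXiv:1708.03964.
\item Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 1--40.
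\item Chen, H. and Jiang, T. (2018). A study of two high-dimensional likelihood ratio tests under alternative hypotheses. \emph{Random Matrices Theory Appl.} 7, 1750016.
\item Dette, H. and D\"ornemann, N. (2020). Likelihood ratio tests for many groups in high dimensions. \emph{J. Multivariate Anal.} 178. arXiv:1905.10354.
\item Guo, W. and Qi, Y. (2021). Asymptotic distributions for likelihood ratio tests for the equality of covariance matrices. arXiv:2110.02384.
\item Halko, N., Martinsson, P.-G. and Tropp, J. A. (2011). Finding structure with randomness. \emph{SIAM Review} 53, 217--288.
\item Han, Q., Jiang, T. and Shen, Y. (2023). Contiguity under high dimensional Gaussianity with applications to covariance testing. \emph{Ann. Appl. Probab.} 33. arXiv:2101.11086.
\item Heiny, J., Johnston, S. and Prochno, J. (2022). Thin-shell theory for rotationally invariant random simplices. \emph{Electron. J. Probab.} 27.
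\item Jiang, T. (2019). Determinant of sample correlation matrix with application. \emph{Ann. Appl. Probab.} 29.
\item Jiang, T. and Qi, Y. (2015). Likelihood ratio tests for high-dimensional normal distributions. \emph{Scand. J. Stat.} 42, 988--1009.
\item Jiang, T. and Yang, F. (2013). Central limit theorems for classical likelihood ratio tests for high-dimensional normal distributions. \emph{Ann. Statist.} 41, 2029--2074.
\item Muirhead, R. J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley.
\item Nourdin, I. and Peccati, G. (2012). \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press.
\item Nourdin, I., Peccati, G. and Reinert, G. (2009). Second order Poincar\'e inequalities and CLTs on Wiener space. \emph{J. Funct. Anal.} 257. arXiv:0811.4485.
\item Parolya, N., Heiny, J. and Kurowicka, D. (2024). Logarithmic law of large random correlation matrices. \emph{Bernoulli} 30.
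\item Qi, Y., Wang, F. and Zhang, L. (2019). Limiting distributions of likelihood ratio test for independence of components for high-dimensional normal vectors. \emph{Ann. Inst. Statist. Math.} 71.
\item Vidotto, A. (2020). An improved second order Poincar\'e inequality for functionals of Gaussian fields. \emph{J. Theoret. Probab.} 33. arXiv:1706.06985.
\item Zhao, H. (2026a). On the log determinant of sample correlation matrices under Gaussianity. arXiv:2608.00565.
\item Zhao, H. (2026b). Sharp Berry--Esseen bounds for the log determinant of a Gaussian sample correlation matrix. arXiv:2608.12242.
\item Zheng, S., Bai, Z. and Yao, J. (2017). CLT for eigenvalue statistics of large-dimensional general Fisher matrices with applications. \emph{Bernoulli} 23. arXiv:1405.1826.
\end{list}
\end{document}
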